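\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\title{The optimal symmetry bound for arithmetic simplicial complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand\F{\mathbf{F}}
\newcommand\Q{\mathbf{Q}}
\newcommand\Z{\mathbf{Z}}
\newcommand\bH{\mathbf{H}}
\newcommand\tH{\widetilde{\mathbf{H}}}
\newcommand\tL{\widetilde{\Lambda}}
\newcommand\ff{\mathfrak{f}}
\newcommand\fm{\mathfrak{m}}
\newcommand\cL{\mathcal{L}}
\DeclareMathOperator\Aut{Aut}
\DeclareMathOperator\PGL{PGL}
\DeclareMathOperator\rank{rank}
\DeclareMathOperator\chr{char}

\begin{document}
\maketitle

\section{Introduction}\label{sec:intro}

Let $G$ be the group of $K$-points of an absolutely simple adjoint group over a nonarchimedean local field $K$, with $\rank_KG\geq 2$. Examples are $\PGL_n(\Q_p)$ and $\PGL_n(\F_q((t)))$ with $n\geq3$. Write $X$ for the Bruhat--Tits building of $G$. Every cocompact lattice $\Gamma$ in $G$ determines a finite complex $B_\Gamma=\Gamma\backslash X$.

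By a {\em $\Gamma$-triangulation} we mean a locally finite triangulation $Y$ of the topological space $|X|$ on which $\Gamma$ acts simplicially. When $\Gamma$ is torsion-free, the universal cover of any simplicial complex homeomorphic to $B_\Gamma$ is an example. We call $Y$ {\em arithmetic} if it subdivides all chambers of $X$ alike, in the sense that every type-preserving automorphism of $X$ is induced by an automorphism of $Y$. Farb and Mohammadi \cite[Theorem 1.2]{FM} showed that either $Y$ is arithmetic or $[\Aut(Y):\Gamma]<N$. In their theorem $G$ and its Haar measure are fixed first, and $N$ is an unspecified function of the covolume of $\Gamma$.

In this paper we find the best linear bound that holds for all $K$, $G$ and $\Gamma$ at once. To compare different groups we measure covolume by the Euler characteristic. For a discrete cocompact group $\Lambda\subset\Aut(X)$ put
$$\chi(\Lambda)=\sum_{\sigma}\frac{(-1)^{\dim\sigma}}{|\Lambda_\sigma|},$$
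where $\sigma$ runs over representatives of the orbits of simplices and $\Lambda_\sigma$ is the stabilizer of $\sigma$. This number is multiplicative in the index, and $\chi(\Gamma)=\chi(B_\Gamma)$ for torsion-free $\Gamma$.

We start with an analogue of Hurwitz's bound $42|\chi|$ for the number of automorphisms of a closed hyperbolic Riemann surface.

\begin{theorem}\label{theorem:first}
Let $\Gamma$ be a torsion-free cocompact lattice in $G$, and let $C$ be a simplicial complex homeomorphic to $B_\Gamma$. Then
$$|\Aut(C)|\leq\frac{2^{15}\,3^6\,5^2}{7\cdot31}\,|\chi(C)|\quad\text{if }\chr(K)=0,$$
and $|\Aut(C)|\leq 42\,|\chi(C)|$ if $\chr(K)>0$. Both bounds are attained.
\end{theorem}

The main theorem concerns all symmetries of the universal cover, whether or not they descend to $C$.

\begin{theorem}\label{theorem:second}
Put
$$c=\frac{2^{22}\,3^8\,5^2\,11}{31^2\cdot73\cdot127}=849400.80\ldots\quad\text{if }\chr(K)=0,$$
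and $c=160/7$ if $\chr(K)>0$. Let $\Gamma$ be any cocompact lattice in $G$ and let $Y$ be a $\Gamma$-triangulation. Then either:
\begin{enumerate}
\item $[\Aut(Y):\Gamma]\leq c\,|\chi(\Gamma)|$, or
\item $Y$ is arithmetic.
\end{enumerate}
For both values of $c$ there are universal covers $Y$ of finite simplicial complexes for which (1) is an equality. In characteristic zero, equality forces $X$ to be the building of the form $x_1^2+\dots+x_{12}^2$ over $\Q_2$, and $\Aut(Y)$ to be the group $\Lambda_{12}$ defined below.
\end{theorem}

For $n=8,12$ let $\bH_n$ be the adjoint $\Q$-group of type $D_{n/2}$ attached to the sum of $n$ squares, and let $X_n$ be its building over $\Q_2$. For odd $p$ the lattice $\Z_p^n$ defines a hyperspecial vertex $x_p$ of the building over $\Q_p$. Let $\Lambda_n\subset\Aut(X_n)$ be the group of $\Q$-automorphisms of $\bH_n$ fixing every $x_p$. Thus $\Lambda_{12}=\mathrm{PGO}_{12}(\Z[1/2])$, and $\Lambda_8$ is $\mathrm{PGO}_8(\Z[1/2])$ extended by triality.

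Both theorems are deduced from the following one. We call a subgroup of $\Aut(X)$ {\em chamber transitive} if its type-preserving elements act transitively on the chambers.

\begin{theorem}\label{theorem:lattices}
Let $\Lambda\subset\Aut(X)$ contain a cocompact lattice of $G$ with finite index.
\begin{enumerate}
\item Suppose that $\chr(K)=0$ and $|\chi(\Lambda)|<1.4\cdot10^{-6}$. Then, up to an isomorphism of buildings, $\Lambda$ is either $\Lambda_{12}$ or a subgroup of index at most $3$ in $\Lambda_8$. Moreover
$$|\chi(\Lambda_8)|=\frac{7\cdot31}{2^{15}\,3^6\,5^2},\qquad|\chi(\Lambda_{12})|=\frac{31^2\cdot73\cdot127}{2^{22}\,3^8\,5^2\,11}.$$
\item Suppose that $\chr(K)>0$. Then $|\chi(\Lambda)|\geq1/42$, and $|\chi(\Lambda)|\geq7/160$ unless $\Lambda$ is chamber transitive.
\end{enumerate}
\end{theorem}

\noindent{\bf Remarks.}
\begin{enumerate}
\item The constants in Theorem \ref{theorem:second} are smaller than those in Theorem \ref{theorem:first}. The reason is that the lattices of smallest $|\chi|$ are chamber transitive, and such a group preserves only arithmetic triangulations.

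\item The closest earlier work is that of Borel and Prasad \cite{BP}. Their finiteness theorems show that over number fields the Euler characteristics of arithmetic lattices in the groups $G$ stay away from zero, but do not identify the minimum. We follow their strategy of combining Prasad's volume formula \cite{Pr} with a cohomological index bound, as do Mohammadi and Salehi Golsefidy \cite{MS}. For an exact answer we need a local estimate that loses nothing at any place (Lemma \ref{lemma:local}). We must also control diagram and field automorphisms. In positive characteristic the latter make $\Aut(X)/G$ infinite.

\item Cocompact lattices of least covolume were found in $\PGL_3(\Q_2)$ by Allcock and Kato \cite{AK}, and in $\mathrm{SL}_3(\F_q((t)))$, for $q$ even and $3\nmid q-1$, by Capdeboscq, Rumynin and Thomas \cite{CRT}. The chamber transitive action on $X_8$ was discovered by Kantor \cite{Ka}, and such actions were classified in \cite{KLT}. Our examples in positive characteristic are finite extensions of the lattices of Cartwright and Steger \cite{CS}.
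\end{enumerate}

\noindent{\bf Outline of paper. }Section \ref{sec:prelim} collects what we need about triangulations, arithmeticity and volumes. The three theorems are proved in \S\ref{sec:proof}, except for some properties of the extremal lattices, which are verified in \S\ref{sec:examples}.

\bigskip
\noindent{\bf Standing assumption. }From now on $\Lambda$ is a group as in Theorem \ref{theorem:lattices}. Decimal lower bounds are rounded down.

\section{Geometry and arithmetic of Euclidean buildings}\label{sec:prelim}

Our references for Bruhat--Tits theory are \cite{Ti} and \cite{KP}.

\subsection{Triangulations of $X$}

The homomorphism $\iota$ in the next lemma, and its injectivity, come from \cite[\S3.1]{FM}. We include a proof because it also gives (b) and (c).

\begin{lemma}\label{lemma:triang}
Let $Y$ be a locally finite triangulation of $|X|$.
\begin{itemize}
\item[(a)] Each closed simplex of $X$ is a subcomplex of $Y$. Automorphisms of $Y$ permute these subcomplexes, and the resulting homomorphism $\iota:\Aut(Y)\to\Aut(X)$ is injective.
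\item[(b)] If $\iota(\Aut(Y))$ is chamber transitive then $Y$ is arithmetic.
\item[(c)] If $\Lambda$ is not chamber transitive then it preserves some non-arithmetic triangulation of $|X|$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The manifold points of $|X|$ form an open set. By thickness it misses the open panels, so its components are the open chambers. Every simplex is an intersection of closed chambers. Hence homeomorphisms of $|X|$ permute the simplices of $X$. Those isotopic to the identity fix all vertices and so preserve each simplex. Any two points of an open simplex of $Y$ are related by such a homeomorphism. Thus each simplex $\sigma$ of $X$ is a subcomplex $Y|_\sigma$.

An automorphism of $Y|_\sigma$ preserving every face of $\sigma$ is trivial. Indeed, by induction it is trivial on $\partial\sigma$. It then fixes pointwise a top simplex having a facet in $\partial\sigma$, and therefore all top simplices, since a triangulated ball is a pseudomanifold. In particular $\iota$ is injective.

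(b) By the last paragraph there is at most one isomorphism $Y|_\sigma\to Y|_{\sigma'}$ respecting the types of faces. By hypothesis one exists whenever $\sigma,\sigma'$ are chambers. So for a type-preserving $g\in\Aut(X)$, the isomorphisms $Y|_\sigma\to Y|_{g\sigma}$ glue to an automorphism of $Y$.

(c) Choose a top simplex $\sigma$ of the barycentric subdivision of $X$. Obtain $Y$ from that subdivision by starring each simplex of $\Lambda\sigma$ at its barycentre. Suppose that a type-preserving $g$ is induced by $\varphi\in\Aut(Y)$. By uniqueness $\varphi=g$ on all panels. Within a chamber, a new vertex has $\dim X+1$ neighbours, while the barycentre of the chamber has more. Looking at the top simplex over the facet of $\sigma$ that lies in a panel, we conclude that $g\sigma=\lambda\sigma$ for some $\lambda\in\Lambda$. Then $\lambda$ agrees with $g$ on the chamber containing $\sigma$, and so preserves types. If $Y$ were arithmetic, $\Lambda$ would thus be chamber transitive.
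\end{proof}

Let $G^+\subset G$ be the image of the simply connected group. It is chamber transitive.

\begin{fact}[{\cite[Proposition 3.4]{FM}}]\label{fact:FM}
For any $\Gamma$-triangulation $Y$, either $\Aut(Y)$ is discrete or $\iota(\Aut(Y))$ contains $G^+$.
\end{fact}

\subsection{The global group}\label{section:global}

We use the arithmeticity and superrigidity theorems of Margulis and Venkataramana (\cite[Chapters VIII, IX]{Ma}, \cite{Ve}). The first provides a global field $k$, a place $v_0$ with $k_{v_0}=K$, and an adjoint $k$-group $\bH$ with $\bH(K)=G$, such that $\Lambda$ is commensurable with a $\{v_0\}$-arithmetic subgroup of $\bH(k)$. In characteristic zero $k$ is totally real and $\bH$ is compact at every real place. In positive characteristic $\bH$ is anisotropic over $k$ by cocompactness, and hence has type $A$ by \cite{Ha}.

Each $\lambda\in\Lambda$ normalizes an arithmetic subgroup of $\bH(k)$. By superrigidity it acts there by an automorphism of $\bH$ which is semilinear over an automorphism of $k$. The latter fixes $v_0$, the only place where the subgroup is unbounded. Since cocompact lattices have trivial centralizer in $\Aut(X)$, we may regard $\Lambda$ as a group of semilinear automorphisms of $\bH$. Put
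$$\Lambda_0=\Lambda\cap\bH(k),\qquad a=[\Lambda:\Lambda_0].$$

Let $\pi:\tH\to\bH$ be the simply connected cover, with kernel $Z$. Write $q_v$ for the order of the residue field at $v$, and $q=q_{v_0}$. Put $d=[k:\Q]$ for number fields and $d=0$ for function fields. For each finite $v\neq v_0$ choose a simplex $\sigma_v$ of the building of $\bH(k_v)$ that is stabilized by $\Lambda_0$. As $\Lambda_0$ is finitely generated, we can take for almost all $v$ the hyperspecial vertex given by an integral model. When $k=\Q$ we choose $\sigma_v$ to be stabilized by all of $\Lambda$. Let $P_v\subset\tH(k_v)$ be the parahoric subgroup of $\sigma_v$, and put
$$\tL=\tH(k)\cap\prod_{v\neq v_0}P_v.$$

If $\bH$ is an outer form, let $\ell/k$ be the associated quadratic extension, with character $\psi$, or the associated cubic extension for trialitarian $D_4$. If $Z\neq1$ we are in one of three cases.
\begin{itemize}
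\item[(R)] The type is $B$, $C$, $E_7$ or $D_{2j}$. Then $Z$ is a direct factor of $R_{F/k}\mu_2$ for a totally real \'etale algebra $F$. Here $F=k$ in the first three types, while in type $D_{2j}$ we have $F=k\times k$ (inner forms) or $F=\ell$ (outer forms).
\item[(I)] The type is inner $A_{n-1}$, the field $k$ is a function field, and $Z=\mu_n$.
\item[(U)] The type is outer $A_{n-1}$, or $D_{2j+1}$ with $n=4$, or $E_6$ with $n=3$. Then $Z$ is the $n$-torsion of the norm one torus of $\ell/k$. In characteristic zero $\ell$ is a CM field.
\end{itemize}

\subsection{The volume formula}

To each exponent $m$ of $\bH$, counted with multiplicity, attach a character $\psi_m$. In outer types put $\psi_m=\psi$ for the even exponents of $A_r$ and $E_6$, and for one exponent $r-1$ of $D_r$. Call these exponents {\em twisted}. For all others put $\psi_m=1$. Define
$$\fm=\prod_m2^{-d}|L(-m,\psi_m)|,\qquad\beta=\prod_m|1-\psi_m(v_0)q^m|,$$
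where $\psi(v_0)=0$ if $v_0$ ramifies in $\ell$. For trialitarian $D_4$, the two exponents $3$ together carry the $L$-function $\zeta_\ell/\zeta_k$, and their factor in $\beta$ is the absolute value of its inverse Euler factor at $v_0$, evaluated at $-3$.

Let $M_v$ be the finite reductive quotient of $P_v$. Let $M_v^*$ be the corresponding group for a vertex of the quasi-split inner form that stays special over the maximal unramified extension $\breve k_v$. Put
$$\lambda_v=|M_v^*|_{p'}/|M_v|_{p'},$$
where the subscript denotes the part prime to $q_v$.

\begin{theorem}[Prasad, Gross]\label{thm:volume}
$\displaystyle|\chi(\tL)|=\fm\,\beta\prod_{v\neq v_0}\lambda_v.$
\end{theorem}

Here $\chi(\tL)=\chi(\pi\tL)/|Z(k)|$. This is \cite[Theorem 3.7]{Pr}, written for Serre's Euler--Poincar\'e measure \cite{Se} by means of the local and global functional equations, as in \cite[Theorems 5.5 and 9.9]{Gr}. See \cite{Ku} for positive characteristic. The Tamagawa number of $\tH$ is $1$ (see \cite{Ko}, \cite{GL}).

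\section{Proving the optimal bounds}\label{sec:proof}

We first prove an inequality valid over every global field, and then examine it field by field.

\subsection{The basic inequality}

For finite $v$ let $\kappa_v$ be the Kottwitz homomorphism of $\bH(k_v)$ (see \cite[Chapter 11]{KP}). Its target is the group of Frobenius invariants in the inertia coinvariants of $\pi_1(\bH)$. {\em In case (U) we replace $\kappa_v$ by the trivial map when $v$ ramifies in $\ell$.} For $v\neq v_0$ let $\Omega_v$ be the image under $\kappa_v$ of the stabilizer of $\sigma_v$, and put
$$\theta_v=\lambda_v/|\Omega_v|,\qquad\Theta=\prod_{v\neq v_0}\theta_v.$$
Let $\Lambda_1\subset\Lambda_0$ be the subgroup killed by every $\kappa_v$. Let $\omega$ be its index in the subgroup killed by all $\kappa_v$ with $v\neq v_0$. Then $\omega$ is at most the order of $\pi_1(\bH)$. Finally let $\delta:\bH(k)\to H^1(k,Z)$ be the connecting homomorphism in flat cohomology, and put $s=|\delta(\Lambda_1)|/|Z(k)|$.

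We have $\Lambda_0\cap\ker\delta\subset\pi\tL$ and $|\delta(\Lambda_0)|\leq\omega\,|\delta(\Lambda_1)|\prod|\Omega_v|$. So Theorem \ref{thm:volume} gives
\begin{equation}\label{eq:basic}
|\chi(\Lambda)|\geq\frac{\fm\,\beta\,\Theta}{a\,\omega\,s}.
\end{equation}

\begin{lemma}\label{lemma:local}
We have $\theta_v\geq1$ for all $v\neq v_0$. If $\sigma_v$ is not a special vertex over $\breve k_v$ and $q_v\geq3$, then $\theta_v\geq\frac58q_v^\rho/(\rho+1)$, where $\rho$ is the rank of $\bH$ over $\breve k_v$.
\end{lemma}

\begin{proof}
Let $W$ be the relative Weyl group over $\breve k_v$. It acts irreducibly on a space $V$ of dimension $\rho$. The absolute Weyl group $W'$ of $M_v$ is a reflection subgroup of $W$.

Up to sign, $1/|M_v|_{p'}$ is the value at $q_v$ of the rational function giving the graded trace of Frobenius on $S(V)^{W'}$. The same holds for $M_v^*$ and $S(V)^W$, because inner twisting changes Frobenius by an element of $W$. Now $S(V)^{W'}$ is free of finite rank over $S(V)^W$. So the quotient of the two traces is a polynomial whose coefficients are algebraic integers. Hence $\lambda_v$ is a positive integer prime to $q_v$.

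The group $\Omega_v$ acts freely on the special vertices of an alcove over $\breve k_v$. Thus $|\Omega_v|\leq\rho+1$, and $\Omega_v=1$ if $\sigma_v$ is such a vertex. Also $\Omega_v=1$ if $\rho=1$, which occurs only for ramified $\mathrm{PU}_3$. We may therefore assume that $\rho\geq2$ and $W'\neq W$.

The roots of the reflections outside a proper reflection subgroup span a $W$-invariant subspace, so there are at least $\rho$ such reflections. Let $z$ be the corank of $W'$. If $z\geq1$, then adjoining $z-1$ reflections to $W'$ still gives a proper subgroup. So the number $\nu$ of reflections outside $W'$ is at least $\rho+\max(z-1,0)$. The order formulas for finite reductive groups give
$$|M_v|\leq q_v^{\dim M_v}(1+q_v^{-1})^z,\qquad|M_v^*|\geq q_v^{\dim M_v^*}\prod_{j\geq2}(1-q_v^{-j}).$$
Consequently
$$\lambda_v\geq q_v^\nu(1+q_v^{-1})^{-z}\prod_{j\geq2}(1-q_v^{-j})\geq\frac{q_v^{\rho+1}}{q_v+1}\prod_{j\geq2}(1-q_v^{-j}).$$
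For $q_v\geq3$ this is at least $\frac58q_v^\rho\geq\rho+1$. For $q_v=2$ it is at least $0.38\cdot2^\rho$, which exceeds $\rho+1$ if $\rho\geq4$. For $\rho=2$ and $\rho=3$ it exceeds $1$ and $3$ respectively, so the odd integer $\lambda_v$ is at least $3$ and $5$.
\end{proof}

Write $h$ for class numbers (of degree zero, for function fields), and $D_F$ for the product of the discriminants of the factors of $F$. In case (U) let $\tau$ generate $\mathrm{Gal}(\ell/k)$, and let $U$ be the group of units of $\ell$ (nonzero constants, for function fields). Put $h^-=h_\ell/h_k$ and $\varepsilon=|H^1(\langle\tau\rangle,U)|$. The units of norm one form a finite cyclic group $U^1$, so $\varepsilon\leq2$.

\begin{lemma}\label{lemma:selmer}
In case {\rm(R)} we have $s\leq D_F/|Z(k)|$. In case {\rm(I)} we have $s\leq h_k$. In case {\rm(U)} the following hold.
\begin{itemize}
\item[(i)] If $k$ is a number field then $s\leq\varepsilon h^-$. If $k=\Q$ then $s\leq h_\ell$.
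\item[(ii)] If $k$ is a function field then $s\leq4h^-$. If $\ell/k$ is ramified then $s\leq2h^-$. If $n$ is odd or $\ell/k$ is a constant extension then $s\leq h^-$.
\end{itemize}
\end{lemma}

\begin{proof}
In the three cases let $T$ be $R_{F/k}\mathbf G_m$ (with $n=2$), $\mathbf G_m$, and the norm one torus. The group $\bH'=(\tH\times T)/Z$ is a central extension of $\bH$ by $T$, and $(g,t)\mapsto t^n$ defines a homomorphism $\bH'\to T$.

Suppose that $T$ is induced or unramified at $v$. Then the kernel of the Kottwitz homomorphism of $\bH'(k_v)$ maps onto that of $\bH(k_v)$. Over the completion of $\breve k_v$ this follows from the snake lemma, since the inertia coinvariants of $X_*(T)$ are torsion-free, and it descends by Lang's theorem. By functoriality, each class in $\delta(\Lambda_1)$ is therefore, at $v$, the Kummer class of a bounded element of $T(k_v)$. At a real place $v$ these classes are trivial, because $\bH(k_v)$ is connected.

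In case (I), $\delta(\Lambda_1)$ thus consists of classes in $k^\times/k^{\times n}$ with divisor divisible by $n$. There are at most $|Z(k)|h_k$ of these.

In case (R), it consists of totally positive classes in $F^\times/F^{\times2}$ with even valuations. A factor of $F$ of degree $j$, class number $h$ and discriminant $D$ has at most $2^{j-1}h$ such classes. We claim that $2^{j-1}h\leq D$. This is clear for $j=1$. Every ideal class contains an ideal of norm at most $\mu=j!\,j^{-j}\sqrt D$. Hence $h\leq\mu^2=D/4$ for $j=2$, and $h\leq\mu^2\zeta(2)^j$ in general. The sequence $2^{j-1}(j!/j^j)^2\zeta(2)^j$ decreases and is less than $1$ for $j=3$. This proves the claim.

In case (U), let $t$ be the number of finite places ramified in $\ell$. The image of $\delta(\Lambda_1)$ in $H^1(k,T)=k^\times/N\ell^\times$ is locally trivial away from them. By class field theory it has order at most $2^{\max(t-1,0)}$, and it is trivial if $n$ is odd. The kernel consists of classes in $T(k)/T(k)^n$ with divisor divisible by $n$. Their number is at most $|U^1/(U^1)^n|\,|\mathcal C[n]|=|Z(k)|\,|\mathcal C[n]|$, where $I$ denotes the divisor group and $\mathcal C=I_\ell^{1-\tau}/\mathrm{div}\,T(k)$. By Hilbert's Theorem 90, $\mathcal C$ is the quotient of the divisor class group $\mathrm{Cl}_\ell$ by the classes of invariant divisors. Writing $\jmath:\mathrm{Cl}_k\to\mathrm{Cl}_\ell$ for the natural map, we have the usual exact sequence
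$$0\to\ker\jmath\to H^1(\langle\tau\rangle,U)\to I_\ell^{\langle\tau\rangle}/I_k\to\operatorname{coker}\jmath\to\mathcal C\to0.$$
The middle group has order $2^t$. The ratio $|\operatorname{coker}\jmath|/|\ker\jmath|$ is $h^-$, except for a nonconstant extension of function fields, where $\jmath$ doubles degrees and the ratio is $2h^-$. So $2^t|\mathcal C|$ equals $\varepsilon h^-$, respectively $2\varepsilon h^-$. Since $t\geq1$ for $k=\Q$, and $\varepsilon=1$ for constant extensions, all the assertions follow.
\end{proof}

\subsection{Number fields other than $\Q$}

Let $k$ be a number field of discriminant $D$. Put $\ff=D_\ell/D^2$ if $\ell/k$ is quadratic, and $\ff=1$ for inner forms. Let $b_m$ be the factor of $\fm\beta$ belonging to the exponent $m$, and let $c_m=m!/(2\pi)^{m+1}$. The functional equation gives
\begin{equation}\label{eq:fe}
b_m=c_m^d\,(D\ff_m)^{m+1/2}\,L(m+1,\psi_m)\,|1-\psi_m(v_0)q^m|,
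\end{equation}
where $\ff_m=\ff$ if $m$ is twisted and $\ff_m=1$ otherwise. Counting field and diagram automorphisms, we have $a\leq6d$ for inner $D_4$, $a\leq3d$ for trialitarian $D_4$, $a\leq d$ if the diagram has no symmetry, and $a\leq2d$ otherwise.

\begin{proposition}\label{prop:nf}
If $d\geq2$, or if $\bH$ is trialitarian, then $|\chi(\Lambda)|>1.5\cdot10^{-6}$.
\end{proposition}

\begin{proof}
The least discriminants of totally real fields of degrees $2,\dots,6$ are $5$, $49$, $725$, $14641$ and $300125$, and $D\geq11^d$ for $d\geq7$ (see \cite{Vo}). In particular $D\geq5^d$ for $d\geq4$, and $D\geq8^d$ for $d\geq6$. We use (\ref{eq:basic}) with $\Theta\geq1$.

The product of the $L$-values in (\ref{eq:fe}) over all exponents is at least $1$. In case (U) it is also at least $L(2,\psi)$. Both statements hold place by place: $m=1$ is an untwisted exponent, and $(1-q_v^{-2})^{-1}$ exceeds both $\prod_{m\geq2}(1+q_v^{-m-1})$ and $(1+q_v^{-4})^2$.

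If $\bH$ is trialitarian, then $\beta\geq31$ and $a\omega s\leq12dD_\ell$. The discriminants contribute $(DD_\ell)^{7/2}$ to $\fm$. So
$$|\chi(\Lambda)|\geq\frac{31}{12d}\,D^{7/2}D_\ell^{5/2}(c_1c_3^2c_5)^d,\qquad c_1c_3^2c_5>7.32\cdot10^{-10}.$$
For $d=1$ this exceeds $3\cdot10^{-5}$, as $D_\ell\geq49$. For $d\geq2$ we have $D_\ell\geq8^{3d}$, and the bound is at least $\frac{31}{12d}D^{7/2}231^{-d}>10^{-3}$.

Now let $d\geq2$ and exclude triality. Put $\gamma_m=2^m-1$, except that $\gamma_m=3^m$ for $k=\Q(\sqrt5)$, where $q\geq4$. Put
$$u_m=\gamma_mD^{m+1/2}c_m^d.$$
Then $b_m\geq\ff_mu_mL(m+1,\psi_m)$. This is clear unless $m$ is twisted and $v_0$ ramifies in $\ell$. In that case $m\geq2$ and $\ff\geq3$, with $\ff\geq5$ for $\Q(\sqrt5)$, so that $\ff^{m-1/2}\geq\gamma_m$.

In case (U) we need a class number bound, which we get by a standard argument. The entire function
$$\xi(x)=(D\ff)^{x/2}\bigl(\pi^{-(x+1)/2}\Gamma(\tfrac{x+1}2)\bigr)^dL(x,\psi)$$
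increases on $[1,\infty)$, by its functional equation and Hadamard product. Let $w$ be the number of roots of unity in $\ell$. The Hasse unit index is $2/\varepsilon$, so the class number formula gives
$$s\leq\varepsilon h^-=2w\,2^{-d}\xi(1)\leq2w\,2^{-d}\xi(2)=2wD\ff(4\pi)^{-d}L(2,\psi).$$
Further $w\leq3d^2$, since $\varphi(w)\leq2d$, and $w\leq\frac34\varphi(w)^2$ when $w>6$.

Together with Lemma \ref{lemma:selmer}, this shows that $|\chi(\Lambda)|$ is at least
$$\frac{\prod u_m}{dD}\ \text{ if }|\pi_1(\bH)|\leq2,\qquad\frac{\prod u_m}{6dD^2}\ \text{ in type }D_{2j},\qquad\frac{(4\pi)^d\prod u_m}{12nd^3D}\ \text{ in case (U)}.$$
For fixed $d$ and $\gamma_m$ these expressions increase with $D$. The last five columns of the following table give $10^6$ times their values in five small types.

\begin{center}\footnotesize
\begin{tabular}{cc|ccccc|ccccc}
$d$&$D$&$u_1$&$u_2$&$u_3$&$u_4$&$u_5$&$B_2$&$D_4$&$A_2$&$A_3$&$A_4$\\ \hline
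2&5&.0215&.0327&.111&.679&6.4&238&5.6&77&6.4&3.4\\
2&8&.0145&.0353&.150&1.04&10.9&135&4.6&35&3.9&3.2\\
3&49&.00557&.0264&.328&8.9&454&12&6.2&6.1&1.507&10\\
4&725&.00803&.179&15.7&&&43&&21&&\\
5&14641&.0184&2.6&2200&&&550&&220&&\\
6&300125&.043&40&$3\cdot10^5$&&&7000&&2900&&
\end{tabular}
\end{center}

For $d\geq7$ the bounds for $B_2$ and $A_2$ are at least $7(1.42)^d/d$ and $(3.41)^d/(12d^3)$, and both exceed $1$. For $m\geq2$ we have
$$u_{m+1}/u_m\geq2D\bigl((m+1)/2\pi\bigr)^d\geq2.$$
For $d\geq4$, the inequality $D\geq5^d$ gives $u_3\geq7$ and $u_3u_5\geq6D$. So for these $d$ the bound for $D_4$ is at least that for $B_2$, and the bounds for $A_3,A_4$ are at least that for $A_2$.

In all cases $u_m>6$ for $m\geq5$. Hence the bound for any type with $|\pi_1(\bH)|\leq2$ is at least that for $B_2$. In the same way $D_{2j}$ reduces to $D_4$, $D_{2j+1}$ to $A_3$, $E_6$ to $A_2$, and $A_r$ with $r\geq4$ to $A_4$.
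\end{proof}

\subsection{The field $\Q$}

\noindent{\bf Proof of Theorem \ref{theorem:lattices}(1). }Assume that $|\chi(\Lambda)|<1.4\cdot10^{-6}$. By Proposition \ref{prop:nf}, $k=\Q$ and $\bH$ is not trialitarian. For $q=2$ the untwisted factors $b_m=\frac12|\zeta(-m)|(q^m-1)$ are
$$b_1=\tfrac1{24},\quad b_3=\tfrac7{240},\quad b_5=\tfrac{31}{504},\quad b_7=\tfrac{127}{480},\quad b_9=\tfrac{511}{264},$$
and $b_m>21$ for $m\geq11$. They increase with $q$. Thus $b_1b_3b_5>7.47\cdot10^{-5}$, and any product of untwisted factors with distinct $m$ exceeds $1.97\cdot10^{-5}$.

If $|\pi_1(\bH)|\leq2$ then $a\omega s\leq1$, so this case does not occur.

In outer type $D_{2j}$ we have $a\omega s\leq4\ff$ and $\ff\geq5$. For the twisted exponent $m=2j-1$, equation (\ref{eq:fe}) gives
$$\frac{b_m}{4\ff}\geq\frac{c_m5^{m-1/2}}{4\zeta(m+1)}.$$
This exceeds $0.049$ for $m=3$, and $0.6$ for $m\geq5$. So $|\chi(\Lambda)|>3.6\cdot10^{-6}$, a contradiction.

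In case (U) we have $a\omega s\leq2nh_\ell$. Here $h_\ell=1$ for $\ff=3,4$, and $h_\ell\leq\ff/2$ for $\ff\geq7$ by Dirichlet's formula. Unless $\ff=q=3$, it follows from (\ref{eq:fe}) that every twisted factor satisfies
$$b_m/h_\ell\geq c_m4^{m+1/2}/\zeta(m+1).$$
The right side exceeds $0.21$ for $m=2$, $1.2$ for $m=4$, and $15$ for $m\geq6$. In types $D_{2j+1}$ and $E_6$ we get $|\chi(\Lambda)|>2.9\cdot10^{-6}$. In type $A_{n-1}$ the resulting bound is least for $n=6$, where it equals
$$\tfrac1{12}\cdot\tfrac1{24}\cdot0.21\cdot\tfrac7{240}\cdot1.2\cdot\tfrac{31}{504}>1.5\cdot10^{-6}.$$
If $\ff=q=3$ then $a\omega s\leq2$. The factors $b_1,\dots,b_5$ are then $\frac1{12},\frac19,\frac{13}{120},\frac13,\frac{121}{252}$, and all later ones exceed $1$. So $|\chi(\Lambda)|>8\cdot10^{-5}$. Thus case (U) does not occur either.

We are left with inner type $D_{2j}$, where $\omega s\leq1$. If $j\geq4$ then $|\chi(\Lambda)|>10^{-5}$. For $q=2$ and $j=2,3$ we obtain respectively
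\begin{equation}\label{eq:small}
\begin{aligned}
|\chi(\Lambda)|&\geq\tfrac16b_1b_3^2b_5\,\Theta=\frac{7\cdot31}{2^{15}\,3^6\,5^2}\,\Theta>3.63\cdot10^{-7}\,\Theta,\\
|\chi(\Lambda)|&\geq\tfrac12b_1b_3b_5^2b_7b_9\,\Theta=\frac{31^2\cdot73\cdot127}{2^{22}\,3^8\,5^2\,11}\,\Theta>1.17\cdot10^{-6}\,\Theta.
\end{aligned}
\end{equation}
For $q\geq3$ these bounds are multiplied by more than $50$. Hence $q=2$ and $\Theta<4$. By Lemma \ref{lemma:local}, $\sigma_p$ is hyperspecial for every odd $p$, and so $\bH$ splits over $\Q_p$.

Put $n=4j$. The group $\bH$ is the twist of $\bH_n$ by a class in $H^1(\Q,\bH_n)$. At $\infty$ both groups are compact, and at odd $p$ both are split. As all diagram automorphisms are realized at these places, the class is trivial there. It is then trivial at $2$ by Kneser's theorem and Brauer reciprocity, and trivial globally by the Hasse principle for adjoint groups \cite[Chapter 6]{PR}. So $\bH\cong\bH_n$.

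By Proposition \ref{prop:examples} below, $\Lambda$ is conjugate to a subgroup of $\Lambda_n$, and $|\chi(\Lambda_n)|$ is the fraction in (\ref{eq:small}). The index is therefore at most $3$ for $n=8$, and is $1$ for $n=12$. $\diamond$

\subsection{Function fields}

Now $\bH$ is anisotropic of type $A_{n-1}$ with $n\geq3$. Let $k$ have genus $g$ and constant field of order $Q=p^e$. Put $f=\deg v_0$ and $E=ef$, so that $q=p^E$ and $E\leq q-1$. Write $[n]_x=(x^n-1)/(x-1)$.

Call a place $v$ {\em inner} if $\bH$ is an inner form over $k_v$. Then $\bH(k_v)$ is $\PGL_{n/i_v}$ of a division algebra of degree $i_v$. At the other places put $i_v=1$. Say that $v$ {\em obstructs} $m\in\{1,\dots,n-1\}$ if the $m$-th vertex of the Tits index over $k_v$ is not distinguished. For inner $v$ this means that $i_v\nmid m$. For other $v$ it means that $m=n/2$ and $\bH$ is not quasi-split over $k_v$.

\begin{lemma}\label{lemma:obstruct}
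In case {\rm(I)} every $m$ is obstructed by at least two places. In case {\rm(U)} every $m$ is obstructed by at least one place, and $m=n/2$ by at least two. For $v\neq v_0$,
$$\theta_v\geq\frac1{i_v}\prod_{v\text{ \rm obstructs }m}(q_v^m-1).$$
\end{lemma}

\begin{proof}
A nonzero Brauer class of $k$ is nonzero at two or more places. In case (I), apply this to the $m$-th multiple of the class of the division algebra defining $\bH$, which has order $n$. In case (U), the variety of parabolic subgroups of type $\{m,n-m\}$ has no $k$-point. By the Hasse principle for projective homogeneous varieties (see \cite{Ha}, \cite{NT}) it has no point over some $k_v$. The places obstructing $n/2$ are those where the discriminant algebra \cite[\S10]{KMRT}, a central simple $k$-algebra, is not split. So there are at least two of them.

Suppose that $\sigma_v$ has $j$ vertices. Replacing it by one of them divides $\lambda_v$ by at least $2^{j-1}$ and $|\Omega_v|$ by at most $j$. So we may assume that $\sigma_v$ is a vertex, and read $M_v$ from the tables in \cite{Ti}. At an inner place, $\lambda_v=\prod_{i_v\nmid m}(q_v^m-1)$ and $|\Omega_v|=i_v$. Quasi-split places are covered by Lemma \ref{lemma:local}.

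At a remaining inert place, $M_v=\mathrm S(\mathrm U_i\times\mathrm U_{n-i})$ with $i$ odd. In terms of Gaussian binomial coefficients,
$$\lambda_v=\Bigl|\tbinom ni_{-q_v}\Bigr|\geq\frac{q_v^n-1}{q_v+1}.$$
Here $\Omega_v=1$ unless $i=n/2$, in which case $n\geq6$ and $|\Omega_v|\leq2$. At a remaining ramified place, $\Omega_v=1$ and $M_v$ has the type of $\mathrm{Sp}_{2i}\times\mathrm{SO}^-_{n-2i}$ with $0\leq i<n/2$. Then $\lambda_v=\binom{n/2}i_{q_v^2}(q_v^{n/2-i}-1)$. In both situations $\theta_v\geq q_v^{n/2}-1$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{theorem:lattices}(2). }We begin with three estimates.

\medskip
{\em Field automorphisms.} Let $A$ be the group of $\F_Q$-linear automorphisms of $k$ induced by $\Lambda$. In case (I), $a\leq e|A|$, because the division algebra is not isomorphic to its opposite. In case (U), $\Lambda/\Lambda_0$ embeds in $\Aut(\ell)$, so $a\leq2e|A|$.

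By the Lefschetz formula, a nontrivial element of $A$ has at most $2g+2$ geometric fixed points, counted with multiplicity. So the inertia subgroup of $A$ at $v_0$, which has index at most $f$, acts faithfully on the local ring modulo the $(i+1)$-st power of its maximal ideal, where $i=\lfloor(2g+2)/f\rfloor$. Counting the images of a uniformizer gives
\begin{equation}\label{eq:A}
|A|\leq fq^i\leq fQ^{2g+2},\qquad\text{and}\qquad|A|\leq2^{2g+1}\ \text{ if }q=2.
\end{equation}

{\em Numerators.} Let $\Phi$ be the numerator of $\zeta_k$, a polynomial of degree $2g$ with $\Phi(1)=h_k$. In case (U) let $\Psi$ be the numerator of the $L$-function of $\psi$. Then $\Psi(1)=h^-$, and $\Psi$ has degree $2g'$ with $g'\geq g-1$. For a constant extension $g'=g$; otherwise $\ell$ has genus $g+g'$. Let $\cL$ be the product of the $\Phi(Q^m)$ over untwisted $m$ and the $\Psi(Q^m)$ over twisted $m$. The inverse roots $\alpha$ of these polynomials have $|\alpha|=\sqrt Q$, so
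$$|1-\alpha Q^m|\geq Q^{m/2}|1-\alpha|,\qquad|1-\alpha Q^m|\geq Q^{m+1/2}-1.$$
The last quantity exceeds $1$, and is at least $Q^m$ for $m\geq2$. In case (I) this gives $\cL\geq Q^{5g}h_k$. In case (U) it gives
\begin{equation}\label{eq:L}
\cL\geq(Q^{3/2}-1)^{2g}Q^{2g'}h^-,\qquad\text{and}\qquad\cL\geq Q^{6g+2g'}h^-\ \text{ if }n\geq4.
\end{equation}

{\em Ramification.} Let $\beta'$ be $\beta$ divided by the product of the $q^m-1$ over those $m$ that $v_0$ obstructs. Put $i_0=i_{v_0}$; the rank assumption gives $i_0\leq n/3$. Let $R$ be the set of $v\neq v_0$ with $i_v>1$. Taking $m=i_0$ in Lemma \ref{lemma:obstruct}, we see that $|R|\geq2$ in case (I) and $|R|\geq1$ in case (U). The same lemma gives
\begin{equation}\label{eq:count}
\beta\Theta\geq\beta'\,n^{-|R|}\prod_m\ \prod_{v\text{ obstructs }m}(q_v^m-1),
\end{equation}
where now $v=v_0$ is allowed. We first keep, for each $m$, only as many factors as Lemma \ref{lemma:obstruct} guarantees. Every $v$ with $i_v>1$ obstructs both $1$ and $n-1$, and
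$$(Q-1)(Q^{n-1}-1)\geq(2^{n-1}-1)\,y,\qquad\text{where }y=Q(Q-1)/2\geq1.$$
Since $2^{n-1}-1\geq n$, each place of $R$ beyond the guaranteed number contributes a further factor of at least $y$. If $i_0>1$ then $v_0$ contributes a further factor of at least $(2^{n-1}-1)y$. Put $\gamma=2^{n-1}-1$ if $i_0>1$, and $\gamma=1$ otherwise. Also put $\Pi=\prod_{m<n}(Q^m-1)$.

\medskip
{\em Inner forms.} In case (I) we have $\fm=\cL/(\Pi^2[n]_Q)$. The map $\kappa_v$ is the valuation of the reduced norm modulo $n$, so $\omega\leq f$ by the product formula. Write $\beta\Theta=\beta'\gamma\Upsilon\Pi^2/n^2$. By (\ref{eq:count}), $\Upsilon\geq1$. Moreover $\Upsilon\geq y$ unless $R$ consists of two places of degree one, since a place of larger degree contributes a further factor $Q^n$. Now (\ref{eq:basic}) gives
\begin{equation}\label{eq:inner}
|\chi(\Lambda)|\geq\frac{\beta'\gamma}{En^2[n]_Q}\cdot\frac{\Upsilon\cL}{|A|h_k}.
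\end{equation}
We claim that consequently
\begin{equation}\label{eq:innerplace}
|\chi(\Lambda)|\geq\frac{\beta'\gamma}{2En^2[n]_q}.
\end{equation}
If $g\geq1$ or $f\geq3$, then $|A|h_k\leq f\cL$ by (\ref{eq:A}), and $f[n]_Q\leq[n]_q$. If $g=0$ and $f=2$, then $|A|\leq2(Q+1)$ and $(Q+1)[n]_Q\leq[n]_q$. If $g=0$ and $f=1$, then $A$ lies in the affine group, so $|A|\leq2y$, and $|A|\leq2$ when $R$ consists of two rational points. Thus $|A|\leq2\Upsilon$. This proves (\ref{eq:innerplace}).

\medskip
{\em Outer forms.} In case (U) we claim that
\begin{equation}\label{eq:outer}
|\chi(\Lambda)|\geq\frac{\beta'\gamma}{2En\,\omega\,\Delta},\qquad
\Delta=\begin{cases}Q^{n-1}(Q^2+1)&\ell/k\text{ constant},\\ q(q+1)&\text{nonconstant, }n\text{ odd},\\ (q+1)(q^{n/2}+1)&\text{nonconstant, }n\text{ even}.\end{cases}
\end{equation}

Suppose that $\ell/k$ is constant. Then inner places have $q_v\geq Q^2$. With $\Pi_2=\prod_{m<n}(Q^{2m}-1)$ we find
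$$\fm=\frac{(Q+1)\cL}{\Pi_2\,(Q^n-(-1)^n)},\qquad\beta\Theta\geq\frac{\beta'\gamma\,\Pi_2\,\eta}n,\qquad as\leq2EQ^2\cL.$$
Here $\eta=1$ for odd $n$, and $\eta=(Q^{n/2}-1)/(Q^{n/2}+1)$ for even $n$. The last inequality uses (\ref{eq:A}), (\ref{eq:L}) and Lemma \ref{lemma:selmer}. Since $Q^2(Q^n-(-1)^n)\leq(Q+1)\eta\Delta$, the claim follows.

Suppose that $\ell/k$ is nonconstant and $n$ is odd. Then $\fm=\cL/\Pi$ and $\beta\Theta\geq\beta'\gamma\Pi/n$. The same three estimates bound $as/\cL$ by $2EQ^2$ if $g=0$, and by $2EQ^4/(Q^{3/2}-1)^2$ if $g\geq1$. Both are at most $2EQ(Q+1)$, as required.

Suppose that $\ell/k$ is nonconstant and $n$ is even. Then
$$\fm=\frac{\cL}{\Pi\,(Q^n-1)},\qquad\beta\Theta\geq\frac{\beta'\gamma\,\Pi\,(Q^{n/2}-1)}n,$$
so we need $as\leq2E(q+1)\cL$. If $g\geq1$ then $as\leq8EQ^{2-4g}\cL$, which suffices. If $g=0$ then $\ell/k$ is ramified and $s\leq2h^-$. For $g'\geq1$ this gives $as\leq4E\cL$.

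For $g=g'=0$ it remains to show that $a\leq E(q+1)$. A subgroup of index at most $e$ in $\Lambda/\Lambda_0$ acts faithfully on the projective line of $\ell$ over $\F_Q$. It commutes with $\tau$ and permutes the geometric points over $v_0$. If $v_0$ is unramified there are $2f$ such points. Put one of them at $0$, with $\tau(t)=1/t$. Its stabilizer consists of maps $t\mapsto\pm t$, so $a\leq2E\gcd(2,Q-1)\leq E(q+1)$. If $v_0$ is ramified there are $f$ points. The stabilizer of one of them centralizes a nontrivial element of the affine group of $\F_q$, so $a\leq Eq$. This completes the proof of (\ref{eq:outer}).

If $v_0$ is inner, then $\omega\leq n$ and $\Delta\leq[n]_q$; in the constant case use $q\geq Q^2$. So (\ref{eq:innerplace}) holds whenever $v_0$ is inner.

\medskip
{\em Groups $G$ that are not split.} If $i_0>1$, then $n\geq6$ and $\beta'\geq(q^{i_0}-1)(q^{n-i_0}-1)\geq0.7q^n$. So (\ref{eq:innerplace}) gives $|\chi(\Lambda)|\geq0.35(2^{n-1}-1)/n^2>0.3$.

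Suppose that $v_0$ is not inner. Then $n\geq4$ and $\omega\leq2$, and $v_0$ obstructs nothing if $n=4$. For constant $\ell/k$ we have $\beta'\geq(q-1)(q^2+1)(q^{n-1}-1)n/4$, and (\ref{eq:outer}) gives $|\chi(\Lambda)|\geq7/128$. For nonconstant $\ell/k$ use $\beta/\omega\geq\prod_{m\text{ odd}}(q^m-1)$. For odd $n$, for $n=4$, and for even $n\geq6$, we obtain from (\ref{eq:outer}) the respective lower bounds
$$\frac{q^{n-2}-1}{2nq(q+1)}\geq\frac7{60},\qquad\frac{q^3-1}{8(q+1)(q^2+1)}\geq\frac7{120},\qquad\frac{q^{n-3}-1}{2n(q+1)^2}\geq\frac7{108}.$$
All these numbers exceed $7/160$.

\medskip
{\em Split groups $G$.} Here (\ref{eq:innerplace}) reads
\begin{equation}\label{eq:split}
|\chi(\Lambda)|\geq\frac{\prod_{m<n}(q^m-1)}{2En^2[n]_q}.
\end{equation}
The right side increases with $n$. For $n=3$ and $q\geq3$ it is at least $\frac32\cdot\frac1{18}\cdot\frac8{13}>\frac7{160}$. For $q=2$ it equals $1/42$ if $n=3$, and $7/160$ if $n=4$.

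It remains to prove chamber transitivity when $(n,q)=(3,2)$ and $|\chi(\Lambda)|<7/160$. In case (U), $\ell/k$ would be nonconstant, and the second bound in (\ref{eq:A}) would improve (\ref{eq:outer}) by a factor $2$, giving $|\chi(\Lambda)|\geq1/18$. In case (I) with $g\geq1$, (\ref{eq:inner}) gives $|\chi(\Lambda)|\geq1/21$. So we are in case (I) with $g=0$. Then $a\leq2$ and $|\chi(\Lambda_0)|<1/7$.

Each vertex of $X$ lies on $14$ edges and $21$ chambers. Hence $\chi(\Lambda_0)$ is the sum of the reciprocal orders of the stabilizers, over the orbits of vertices. So all vertex stabilizers have order greater than $7$. A division algebra of degree $3$ has no quadratic subfield, so $\bH(k)$ contains no involution. As the kernel of reduction is pro-$2$, each vertex stabilizer embeds as a subgroup of odd order in $\PGL_3(\F_2)$. It therefore has order $21$ and is transitive on the flags of the link. Hence $\Lambda$ is chamber transitive. $\diamond$

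\subsection{From lattices to triangulations}

Each group $\Lambda$ is residually finite and acts properly and cocompactly on $X$. So it has normal subgroups $\Gamma\subset G$ of finite index whose nontrivial elements move every point as far as we like. Such $\Gamma$ are torsion-free, and the quotient of any given $\Lambda$-invariant triangulation by a suitable $\Gamma$ is a simplicial complex.

\bigskip
\noindent{\bf Proof of Theorem \ref{theorem:first}. }The lifts of the automorphisms of $C$ to its universal cover form a group containing $\Gamma$ with index $|\Aut(C)|$. By Lemma \ref{lemma:triang}(a) it embeds in $\Aut(X)$, with image $\Lambda$ say. Then $|\Aut(C)|=|\chi(C)|/|\chi(\Lambda)|$, and Theorem \ref{theorem:lattices} gives the bounds. Equality holds for $C=B_\Gamma$ when $\Gamma$ is normal in $\Lambda_8$, respectively in the group $\Sigma_3$ of Proposition \ref{prop:CS}. $\diamond$

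\bigskip
\noindent{\bf Proof of Theorem \ref{theorem:second}. }Suppose that $Y$ is not arithmetic, and put $\Lambda=\iota(\Aut(Y))$. By Lemma \ref{lemma:triang}(b), $\Lambda$ is not chamber transitive. By Fact \ref{fact:FM}, $\Aut(Y)$ is discrete, so it contains the cocompact group $\Gamma$ with finite index. Theorem \ref{theorem:lattices} and Proposition \ref{prop:examples}(c) give $|\chi(\Lambda)|\geq1/c$, with equality in characteristic zero only for $\Lambda_{12}$. Therefore
$$[\Aut(Y):\Gamma]=|\chi(\Gamma)|/|\chi(\Lambda)|\leq c\,|\chi(\Gamma)|.$$

Conversely, let $\Lambda$ be $\Lambda_{12}$, or the group $\Sigma_4$ of Proposition \ref{prop:CS}. It is not chamber transitive, so by Lemma \ref{lemma:triang}(c) it preserves a non-arithmetic $Y$. For $\Gamma$ as at the start of this subsection, $[\Aut(Y):\Gamma]\geq[\Lambda:\Gamma]=c\,|\chi(\Gamma)|$. So equality holds. $\diamond$

\section{Explicit examples}\label{sec:examples}

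We now verify the properties of the four extremal lattices. From \S\ref{sec:proof} we use only the inequalities (\ref{eq:small}) and (\ref{eq:split}), with $\Theta\geq1$.

\bigskip
\noindent{\bf Sums of eight and twelve squares.}

\begin{proposition}\label{prop:examples}
Let $n=8$ or $12$.
\begin{itemize}
\item[(a)] The group $\bH_n(\Q)$ acts transitively on the families $(y_p)_{p\neq2}$ of hyperspecial vertices with $y_p=x_p$ for almost all $p$.
\item[(b)] The number $|\chi(\Lambda_n)|$ is as stated in Theorem \ref{theorem:lattices}.
\item[(c)] Every subgroup of index at most $3$ in $\Lambda_8$ is chamber transitive.
\item[(d)] The group $\Lambda_{12}$ is not chamber transitive.
\end{itemize}
\end{proposition}

\begin{proof}
(a) Each prime $l$ is the norm of a quaternion $w_l$ with integer coordinates, which we also view as a vector in $\Z^n$. Let $g_l$ be the product of the reflections in $w_l$ and in a standard basis vector. Let $g_l'$ be left multiplication by $w_l$ on each block of four coordinates. Then $g_l$ has spinor norm $l$, and $g_l'$ is a proper similitude with multiplier $l$. Both fix $x_p$ for all odd $p\neq l$. For odd $l$ their images under $\kappa_l$ generate $(\Z/2)^2$, which permutes the four types of hyperspecial vertices transitively. So we may arrange that every $y_p$ has the type of $x_p$. Strong approximation for the spin group, which is isotropic over $\Q_2$, finishes the proof.

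(b) Every diagram automorphism of $\bH_n$ is realized over $\Q$. For $n=12$ use a reflection. For $n=8$ use triality as well, the form being the norm of an octonion algebra \cite[\S35]{KMRT}. By (a) all these diagram automorphisms are realized in $\Lambda_n$. So $a=6$ for $n=8$ and $a=2$ for $n=12$. The group $\Lambda_n\cap\bH_n(\Q)$ contains $\pi\tL$, $g_2$ and $g_2'$. The classes $\delta(g_2),\delta(g_2')$ generate a group of order $4=|Z(\Q)|$. So Theorem \ref{thm:volume} gives $|\chi(\Lambda_n)|\leq\fm\beta/a$. The reverse inequality is (\ref{eq:small}).

(c) This is Kantor's example \cite{Ka}. The two even unimodular lattices containing the root lattice $D_8\subset\Z^8$ are copies of $E_8$, and define adjacent hyperspecial vertices of $X_8$. The stabilizer of each in $\Lambda_8$ contains the simple group $W(E_8)'/\{\pm1\}\cong\Omega_8^+(2)$. This group preserves types and is transitive on the chambers through the vertex. Both simple groups lie in every subgroup of index at most $3$. Choose a chamber containing both vertices. Each of its panels contains one of them, so the chamber can be moved to all of its neighbours. By connectedness it can be moved to every chamber.

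(d) The lattice $E_8\oplus D_4$ defines a vertex of $X_{12}$ whose link is the building of $\Omega_{10}^-(2)$. This link has $15\cdot33\cdot63\cdot255$ chambers, a multiple of $17$. If $\Lambda_{12}$ were chamber transitive it would contain an element of order $17$. Represent it by a rational similitude $g$ with multiplier $\mu$. Then one of the matrices $\pm g^2/\mu$ has order $17$ in $\mathrm{GL}_{12}(\Q)$. This is impossible, since the seventeenth cyclotomic polynomial has degree $16$.
\end{proof}

\noindent{\bf Two lattices in characteristic two. }Let $n=3$ or $4$. Let $\mathcal O=\F_{2^n}[z,z^{-1}]$ be the skew Laurent polynomial ring with $zx=x^2z$ for $x\in\F_{2^n}$, and put $t=z^n$. This is an order in a division algebra of degree $n$ over $\F_2(t)$, which splits at the place $v_0$ given by $t=1$. The units of $\mathcal O[1/(t-1)]$, modulo scalars, form a cocompact lattice in $\PGL_n(\F_2((t-1)))$. It contains the Cartwright--Steger lattice, and so is transitive on the vertices of $X$ (see \cite{CS}, \cite{LSV}).

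Let $*$ be the anti-automorphism of $\mathcal O$ that fixes $\F_{2^n}$ and inverts $z$. It preserves $v_0$ and the ring $\mathcal O[1/(t-1)]$. Let $\Sigma_n\subset\Aut(X)$ be the extension of our lattice by the involution $g\mapsto(g^*)^{-1}$.

\begin{proposition}\label{prop:CS}
We have $|\chi(\Sigma_3)|=1/42$ and $|\chi(\Sigma_4)|=7/160$. The group $\Sigma_4$ is not chamber transitive.
\end{proposition}

\begin{proof}
Let $S$ be the stabilizer of the vertex defined by $\mathcal O$. It contains the images of $\F_{2^n}^\times$ and $z$, together with the involution. So $|S|\geq2n(2^n-1)$. The Euler--Poincar\'e measure of a maximal parahoric subgroup of $\mathrm{SL}_n(K)$ is $\prod_{m<n}(1-2^m)$ by \cite{Se}, and there are $n$ types of vertices. Hence
$$|\chi(\Sigma_n)|=\frac{\prod_{m<n}(2^m-1)}{n\,|S|}.$$
Comparison with (\ref{eq:split}) shows that $|S|=2n(2^n-1)$, which gives the two values. For $n=4$ the group $S$ has order $120$, whereas a vertex lies in $315$ chambers.
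\end{proof}

\begin{thebibliography}{KMRT}

\bibitem[AK]{AK} D.~Allcock, F.~Kato, {\it The densest lattices in $\PGL_3(\Q_2)$}, arXiv:1105.1860.

\bibitem[BP]{BP} A.~Borel, G.~Prasad, {\it Finiteness theorems for discrete subgroups of bounded covolume in semi-simple groups}, Publ. Math. IH\'ES {\bf 69} (1989), 119--171.

\bibitem[CRT]{CRT} I.~Capdeboscq, D.~Rumynin, A.~Thomas, {\it Cocompact lattices on $\tilde A_n$ buildings}, arXiv:1206.5356.

\bibitem[CS]{CS} D.~I.~Cartwright, T.~Steger, {\it A family of $\tilde A_n$-groups}, Israel J. Math. {\bf 103} (1998), 125--140.

\bibitem[FM]{FM} B.~Farb, A.~Mohammadi, {\it The extremal symmetry of arithmetic simplicial complexes}, arXiv:1006.3730.

\bibitem[GL]{GL} D.~Gaitsgory, J.~Lurie, Weil's conjecture for function fields, preprint; Volume I in Ann. of Math. Studies {\bf 199}, 2019.

\bibitem[Gr]{Gr} B.~H.~Gross, {\it On the motive of a reductive group}, Invent. Math. {\bf 130} (1997), 287--313.

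\bibitem[Ha]{Ha} G.~Harder, {\it \"Uber die Galoiskohomologie halbeinfacher algebraischer Gruppen III}, J. Reine Angew. Math. {\bf 274/275} (1975), 125--138.

\bibitem[Ka]{Ka} W.~M.~Kantor, {\it Some exceptional $2$-adic buildings}, J. Algebra {\bf 92} (1985), 208--223.

\bibitem[KLT]{KLT} W.~M.~Kantor, R.~A.~Liebler, J.~Tits, {\it On discrete chamber-transitive automorphism groups of affine buildings}, Bull. Amer. Math. Soc. {\bf 16} (1987), 129--133.

\bibitem[KMRT]{KMRT} M.-A.~Knus, A.~Merkurjev, M.~Rost, J.-P.~Tignol, The book of involutions, Amer. Math. Soc., 1998.

\bibitem[Ko]{Ko} R.~Kottwitz, {\it Tamagawa numbers}, Ann. of Math. {\bf 127} (1988), 629--646.

\bibitem[KP]{KP} T.~Kaletha, G.~Prasad, Bruhat--Tits theory: a new approach, Cambridge University Press, 2023.

\bibitem[Ku]{Ku} E.~Kushnirsky, {\it On some Haar measures on reductive groups}, Amer. J. Math. {\bf 126} (2004), 649--670.

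\bibitem[LSV]{LSV} A.~Lubotzky, B.~Samuels, U.~Vishne, {\it Explicit constructions of Ramanujan complexes of type $\tilde A_d$}, European J. Combin. {\bf 26} (2005), 965--993.

\bibitem[Ma]{Ma} G.~A.~Margulis, Discrete subgroups of semisimple Lie groups, Springer, 1991.

\bibitem[MS]{MS} A.~Mohammadi, A.~Salehi Golsefidy, {\it Discrete subgroups acting transitively on vertices of a Bruhat--Tits building}, Duke Math. J. {\bf 161} (2012), 483--544.

\bibitem[NT]{NT} Ng\^o Thi Ngoan, Nguyen Quoc Thang, {\it On some Hasse principles for homogeneous spaces of algebraic groups over global fields of positive characteristic}, Proc. Steklov Inst. Math. {\bf 292} (2016).

\bibitem[PR]{PR} V.~Platonov, A.~Rapinchuk, Algebraic groups and number theory, Academic Press, 1994.

\bibitem[Pr]{Pr} G.~Prasad, {\it Volumes of $S$-arithmetic quotients of semi-simple groups}, Publ. Math. IH\'ES {\bf 69} (1989), 91--114.

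\bibitem[Se]{Se} J.-P.~Serre, {\it Cohomologie des groupes discrets}, Ann. of Math. Studies {\bf 70} (1971), 77--169.

\bibitem[Ti]{Ti} J.~Tits, {\it Reductive groups over local fields}, Proc. Sympos. Pure Math. {\bf 33}, Part 1 (1979), 29--69.

\bibitem[Ve]{Ve} T.~N.~Venkataramana, {\it On superrigidity and arithmeticity of lattices in semisimple groups over local fields of arbitrary characteristic}, Invent. Math. {\bf 92} (1988), 255--306.

\bibitem[Vo]{Vo} J.~Voight, {\it Enumeration of totally real number fields of bounded root discriminant}, Lecture Notes in Comput. Sci. {\bf 5011} (2008), 268--281.

\end{thebibliography}
\end{document}
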